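\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GR}{\mathcal{R}}
\newcommand{\GS}{\mathcal{S}}
\newcommand{\GT}{\mathcal{T}}
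\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}

\begin{document}

\title[A short proof of base change for general linear groups]{A short proof of base change for general linear groups over compact discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisp, Meir and Onn assembled the smooth representations of the general linear groups over a compact discrete valuation ring into a ring and coring. They split it into primary factors, identified each factor with a nilpotent one over an unramified extension, and deduced that the strongly cuspidal representations give rise to a PSH-algebra. We give a short proof of these theorems, valid at every level and in every residue characteristic. The original argument at odd level trivialises a family of two-cocycles by group cohomology and makes the trivialisations coherent by compactness. We replace both steps by a normalisation of traces and one Gauss sum. This also gives a closed character formula for the base change isomorphism.
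\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Harish-Chandra induction and restriction turn the sum of the Grothendieck groups of the groups $\GL_n(\F_q)$ into what Zelevinsky \cite{Zel} called a \emph{PSH-algebra}. This is a connected graded Hopf algebra over $\Z$ with a homogeneous orthonormal basis of `irreducible' elements, whose product and coproduct are adjoint and have non-negative structure constants. Crisp, Meir and Onn \cite{CMO} replaced $\F_q$ by a compact discrete valuation ring, using the functors that they had defined in \cite{CMOvar}. Their primary decomposition and base change theorems reduce the study of the resulting ring and coring to representations attached to nilpotent matrices.

The hardest part of their proof is base change at odd level \cite[\S5.2]{CMO}. There each similarity class carries a Heisenberg representation, on which a centraliser acts projectively. The cocycle is shown to be trivial by passing to a Sylow subgroup and constructing an invariant Lagrangian. The trivialisation is not unique, so the choices in different ranks are compared by matrix calculations, and a coherent system of choices is extracted with Tychonoff's theorem.

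In this paper the trivialisation is written down in advance. Let $E$ be the residue field of the unramified extension and put $\kappa=-|E|^{1/2}$. We scale each unitary intertwining operator so that its trace is, up to a fixed sign, a power of $\kappa$. A Gauss sum shows that every value of the cocycle is then a power of $\kappa$. These values have modulus one, so they all equal $1$. Since the traces are known, different ranks can be compared by counting fixed points.

The remaining steps also become shorter. A single counting argument supplies the Clifford theory for both theorems and both parities of the level, and its compatibility with restriction follows from two identities between idempotents.

\subsection{Main results}\label{ss:main}
Let $\oo$ be a compact discrete valuation ring with uniformiser $\pi$ and residue field $\kk$, and put $\oo_\ell=\oo/\pi^\ell\oo$. For $n=n_1+n_2$, let $L$, $U$ and $V$ be the block diagonal, block upper unitriangular and block lower unitriangular subgroups of $G=\GL_n(\oo_\ell)$. Writing $e_U$ and $e_V$ for the averaging idempotents, define functors between $\Rep(L)$ and $\Rep(G)$ by
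\[
\pind_{n_1,n_2}(X)=\C Ge_Ue_V\ot_{\C L}X,\qquad
\pres_{n_1,n_2}(Y)=e_Ue_VY\cong e_Ue_V\C G\ot_{\C G}Y .
\]
Let $\GR^{\oo,\ell}$ be the direct sum over $n\ge0$ of the Grothendieck groups of $\Rep(\GL_n(\oo_\ell))$. The functors $\pind$ define a product $\circ$ on it, and the sum of the functors $\pres$ defines a coproduct $\Delta$. The union of the $\GR^{\oo,\ell}$ under inflation is denoted $\GR^\oo$.

Let $\ell\ge2$. Fix a non-trivial additive character $\phi$ of $\kk$; for a finite extension $E$ of $\kk$ we use $\phi\circ\Tr_{E/\kk}$. The characters of the last congruence subgroup of $G$ are
\[
\phi_\xi(1+\pi^{\ell-1}y)=\phi(\tr(\xi\ol y)),\qquad \xi\in\Mat_n(\kk).
\]
Write $Y_\xi$ for the $\phi_\xi$-eigenspace of a representation $Y$. If $Y$ is irreducible, the matrices $\xi$ with $Y_\xi\ne0$ form one similarity class $[\xi]$, and we say that $Y$ \emph{lies over} $[\xi]$. For a monic irreducible $\ol f\in\kk[t]$, let $\GR^{\oo,\ell}(\ol f)$ be the span of the irreducible representations lying over classes whose characteristic polynomial is a power of $\ol f$.

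We prove the following four theorems. They are the main theorems of \cite{CMO}, to which we add the formula \eqref{eq:formula}.

\begin{thmABC}[Primary decomposition]\label{thm:A}
Multiplication is an isomorphism of rings and corings
\[
\bigotimes_{\ol f}\GR^{\oo,\ell}(\ol f)\longrightarrow\GR^{\oo,\ell},
\]
where $\ol f$ runs over the monic irreducible polynomials in $\kk[t]$. It maps the tensor products of irreducible representations bijectively onto the irreducible representations.
\end{thmABC}

Fix $\ol f$ of degree $d$, a monic lift $f\in\oo[t]$, and a root $x\in\Mat_d(\oo)$ of $f$. The ring $\OO=\OO_f=\oo[x]$ is an unramified extension of $\oo$ with residue field $E=\kk[\ol x]$. Let $\cZ$ be the orthogonal complement of $\Mat_m(\OO_\ell)$ in $\Mat_{md}(\oo_\ell)$ for the trace form, and put
\[
k=\lfloor\ell/2\rfloor,\qquad k'=\lceil\ell/2\rceil,\qquad N=\pi^k\cZ/\pi^{k'}\cZ .
\]
Left multiplication makes $N$ an $E$-vector space, on which $H=\GL_m(\OO_\ell)$ acts linearly by conjugation. Define a class function on $H$ by
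\begin{equation}\label{eq:tau}
\tau(h)=(-1)^{\dim_EN}\kappa^{\dim_EN^h},\qquad \kappa=-|E|^{1/2}.
\end{equation}
If $\ell$ is even then $N=0$ and $\tau=1$. Let $\Xi_m$ be the set of $\xi\in\Mat_m(E)$ such that $\xi-\ol x$ is nilpotent. For a representation $Y$ of $\GL_{md}(\oo_\ell)$, the vectors in $\bigoplus_{\xi\in\Xi_m}Y_\xi$ that are fixed by the group $1+\pi^{k'}\cZ$ form a representation $Y^\flat$ of $H$.

\begin{thmABC}[Base change]\label{thm:B}
There is an isomorphism of rings and corings
\[
F:\GR^{\oo,\ell}(\ol f)\longrightarrow\GR^{\OO,\ell}(t-\ol x)
\]
that takes irreducible representations of $\GL_{md}(\oo_\ell)$ to irreducible representations of $\GL_m(\OO_\ell)$. It is given by
\begin{equation}\label{eq:formula}
\tr(h\mid FY)=\tau(h)^{-1}\tr(h\mid Y^\flat),\qquad h\in\GL_m(\OO_\ell).
\end{equation}
\end{thmABC}

Extend the character $\phi_{\ol x}$ of $1+\pi^{\ell-1}\OO_\ell$ to a character $\chi$ of $\OO_\ell^\times$. Tensoring with $\chi^{-1}\circ\det$ replaces $\xi$ by $\xi-\ol x$. It commutes with $\pind$ and $\pres$, because the determinant is trivial on $U$ and $V$. The two theorems therefore combine as follows.

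\begin{corollary}\label{cor:nilp}
There is an isomorphism of rings and corings $\GR^{\oo,\ell}\cong\bigotimes_{\ol f}\GR^{\OO_f,\ell}(t)$ that preserves irreducible elements. In particular, $\GR^{\oo,\ell}$ satisfies the Hopf axiom if and only if every $\GR^{\OO_f,\ell}(t)$ does.
\end{corollary}

Let $\rho$ be a smooth irreducible representation of $\GL_n(\oo)$ with $n\ge1$, and let $\ell\ge1$ be minimal such that $\rho$ factors through $\GL_n(\oo_\ell)$. One calls $\rho$ \emph{strongly cuspidal} if $\ell=1$ and $\rho$ is cuspidal, or if $\ell\ge2$ and $\rho$ lies over a class with irreducible characteristic polynomial. Let $\GS(\rho)\subseteq\GR^\oo$ be the span of the irreducible constituents of the powers $\rho^{\circ i}$, $i\ge0$.

\begin{thmABC}[Local PSH]\label{thm:C}
If $\rho$ is strongly cuspidal then $\GS(\rho)$ is a PSH-algebra. Up to rescaling the grading, it is isomorphic to the PSH-algebra of the symmetric groups.
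\end{thmABC}

\begin{thmABC}[Global PSH]\label{thm:D}
The subring $\GS^\oo\subseteq\GR^\oo$ generated by all $\GS(\rho)$ with $\rho$ strongly cuspidal is a PSH-algebra under $\circ$ and $\Delta$.
\end{thmABC}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use only linear algebra and the basic representation theory of finite groups. For Theorems~\ref{thm:C} and~\ref{thm:D} we also need the classical results of Zelevinsky and of Howlett and Lehrer stated in \S\ref{sec:PSH}, which are used in \cite{CMO} too.

\subsection{Related and future work}
Bijections of irreducible representations as in Corollary~\ref{cor:nilp} go back to Howe and Moy \cite{HM} and to Hill \cite{Hill}. Compatibility with $\circ$ and $\Delta$ is due to Crisp, Meir and Onn, and we know of no proof of it other than theirs. Chen \cite{Chen} has recently realised Hill's bijection at even level by inflation followed by induction. In the primary case this is, up to a twist, our $F^{-1}$. His construction at odd level is conjectural, and he works with a different product.

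Several ingredients are taken from \cite[\S5]{CMO}: the complement $\cZ$, the twisted group algebra of $N$, the averaging operator in \eqref{eq:average}, and the commutator argument in Lemma~\ref{lem:parabolic}(1). Lemma~\ref{lem:res} is a version of \cite[Theorem 3.6]{CMOvar} for a subgroup that need not be normal. The groups $J$ and $J_+$ below are of the kind used to construct tame supercuspidal representations \cite{Yu}.

The function $\tau$ is modelled on the character $(-1)^r(-q)^{\dim\ker(g-1)}$ of G\'erardin's Weil representation of the unitary group $\mathrm{U}_r(q)$ \cite{Ger}. Proposition~\ref{prop:weil} and Lemma~\ref{lem:parabolic} are analogues of standard facts about that representation, for which we give direct proofs. The modulus of a Weil character was computed by Howe \cite{Howe}, and Ward \cite{Ward} constructed Weil representations inside a twisted group algebra. Takase \cite{Tak} applied Weil representations to the regular characters of $\GL_n(\oo)$. For the difficulties that residue characteristic two causes for general reductive groups, see Fintzen and Schwein \cite{FS}.

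We do not address the conjecture of \cite{CMO} that all of $\GR^\oo$ is a PSH-algebra. It would be interesting to compare \eqref{eq:formula} with Lusztig induction, as Chen proposes to do at even level.

\subsection{Organisation of the paper}
The reductions shared by Theorems~\ref{thm:A} and~\ref{thm:B} are carried out in \S\ref{sec:prelim}, and the formal properties of $\GR^{\oo,\ell}$ are checked in \S\ref{sec:ring}. Theorem~\ref{thm:A} is proved in \S\ref{sec:primary}, Theorem~\ref{thm:B} in \S\ref{sec:base}, and Theorems~\ref{thm:C} and~\ref{thm:D} in \S\ref{sec:PSH}.

\subsection{Notation}
Representations are complex and finite dimensional. A bar denotes reduction modulo $\pi$, and $K^i=1+\pi^i\Mat_n(\oo_\ell)$. The fixed points of $g$ on $N$ are written $N^g$. The category $\Rep(G)_{[\xi]}$ consists of the sums of irreducible representations lying over $[\xi]$. For the block diagonal group $L$ we similarly write $\Rep(L)_{[\xi_1],[\xi_2]}$, and $X_{\xi_1,\xi_2}$ for the eigenspaces of $X\in\Rep(L)$.

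\section{Preliminaries}\label{sec:prelim}

In this section $\ell\ge2$ and $G=\GL_n(\oo_\ell)$. As above, $k=\lfloor\ell/2\rfloor$ and $k'=\lceil\ell/2\rceil$.

\subsection{Linear algebra}\label{ss:linalg}
Let $\cA$ be a unital subalgebra of $\Mat_n(\oo_\ell)$, free over $\oo_\ell$, on which the form $\tr(ab)$ is perfect. Then $\cZ=\cA^\perp$ is an $\cA$-bimodule, $\Mat_n(\oo_\ell)=\cA\oplus\cZ$, and the form is perfect on $\cZ$.

\begin{definition}
For $\xi\in\ol\cA$, the pair $(\cA,\xi)$ is \emph{admissible} if $\ol\cA$ contains the centraliser of $\xi$ in $\Mat_n(\kk)$. It is \emph{adapted} to $n=n_1+n_2$ if, in addition, $\cA$ contains $\diag(1_{n_1},0)$ and $\xi=\xi_1\oplus\xi_2$ is block diagonal.
\end{definition}

For an admissible pair, $z\mapsto\xi z-z\xi$ is injective on $\ol\cZ$ and hence bijective. For an adapted pair, $\cA$ and $\cZ$ are the direct sums of their four blocks. We need three admissible pairs.
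\begin{itemize}
\item[(a)] $\cA=\Mat_n(\oo_\ell)$, with $\xi$ arbitrary.
\item[(b)] $\cA=\Mat_{n_1}(\oo_\ell)\times\Mat_{n_2}(\oo_\ell)$ and $\xi=\xi_1\oplus\xi_2$, where $\xi_1$ and $\xi_2$ have coprime characteristic polynomials. This is admissible because $\diag(1_{n_1},0)$ is a polynomial in $\xi$.
\item[(c)] $\cA=\Mat_m(\OO_\ell)$ and $\xi\in\Xi_m$, with $n=md$. The trace form is perfect on $\cA$ because $E/\kk$ is separable. The semisimple part of $\xi$ is the scalar $\ol x\in\Mat_m(E)$. It is a polynomial in $\xi$ over $\kk$ and its centraliser is $\ol\cA$, so the pair is admissible.
\end{itemize}

\subsection{Clifford theory}
Fix an admissible pair. Let $C$ be the stabiliser of $\xi$ in $\cA^\times$, and put
\[
J=1+\pi^k\cZ+\pi^{\ell-1}\cA,\qquad J_+=1+\pi^{k'}\cZ+\pi^{\ell-1}\cA .
\]
These sets contain $K^{\ell-1}$, and they are groups because $2k\ge\ell-1$. Both are normalised by $C$, and $J_+$ is central in $J$ because $k+k'=\ell$. We have $C\cap J=1+\pi^{\ell-1}\cA$, and we set
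\[
S=CJ=CK^k=C+\pi^k\cZ .
\]
Since $\xi$ is orthogonal to $\ol\cZ$, the character $\phi_\xi$ extends uniquely to a character $\theta$ of $J_+$ that is trivial on $1+\pi^{k'}\cZ$. The associated idempotent $e\in\C J_+$ commutes with $S$. Let $\Rep(S)_\theta$ be the category of representations of $S$ on which $J_+$ acts by $\theta$.

\begin{lemma}\label{lem:clifford}
We have $ege=0$ for all $g\in G\smallsetminus S$. The functor $Y\mapsto eY$ is an equivalence $\Rep(G)_{[\xi]}\to\Rep(S)_\theta$, with inverse $\Ind_S^G$.
\end{lemma}

\begin{proof}
Choose an additive character $\psi$ of $\oo_\ell$ with $\psi(\pi^{\ell-1}a)=\phi(\ol a)$. The characters of the abelian normal subgroup $K^{k'}$ are $1+y\mapsto\psi(\tr(\eta y))$ for $\eta\in\Mat_n(\oo_k)$. Those that extend $\theta$ are indexed by
\[
\Omega=\{\eta\in\cA/\pi^k\cA\mid\ol\eta=\xi\},
\]
so $e$ is the sum of the primitive idempotents of $\C K^{k'}$ indexed by $\Omega$. This set is stable under $S$.

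Suppose that $g\eta=\eta'g$ with $g\in G$ and $\eta,\eta'\in\Omega$. Write $g=a+z$ with $a\in\cA$ and $z\in\cZ$. Then $z\eta-\eta'z=0$ in $\cZ/\pi^k\cZ$. The endomorphism $y\mapsto y\eta-\eta'y$ of this free module is invertible modulo $\pi$, hence invertible. Thus $z\in\pi^k\cZ$, and it follows that $a\in C$ and $g\in S$. The sets $g\Omega g^{-1}$ for $g\in G/S$ are therefore disjoint, which proves the first assertion.

The group $\ol C$ is the full centraliser of $\xi$ in $\GL_n(\kk)$, and $S/K^k$ has order $|\ol C|\,|\ol\cA|^{k-1}=|\ol C|\,|\Omega|$. So the union of these disjoint sets has
\[
[G:S]\,|\Omega|=|\GL_n(\oo_k)|/|\ol C|=|[\xi]|\cdot|\Mat_n(\kk)|^{k-1}
\]
elements, and must consist of all $\eta$ with $\ol\eta\in[\xi]$. Hence $Y=\bigoplus_{g\in G/S}geY$ for $Y\in\Rep(G)_{[\xi]}$. Conversely, for $X\in\Rep(S)_\theta$ the first assertion gives $e\Ind_S^GX=X$.
\end{proof}

In case (a) we have $S=C$ and $eY=Y_\xi$, and the lemma is the usual Clifford correspondence.

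\subsection{Compatibility with restriction}
For an adapted pair, let $e'$ be the idempotent associated to the restriction of $\theta$ to $L\cap J_+$.

\begin{lemma}\label{lem:res}
For an adapted pair and any $Y\in\Rep(G)$ there is a natural isomorphism of $(L\cap S)$-modules
\[
e'\pres_{n_1,n_2}(Y)\cong e_{U\cap S}\,e_{V\cap S}\,eY .
\]
\end{lemma}

\begin{proof}
The abelian group $J_+$ is the direct product of its intersections with $U$, $L$ and $V$, and $\theta$ is trivial on the first and the last. This gives the first of the identities
\[
e'e_Ue_V=e_Uee_V,\qquad ee_Ue=[U:U\cap S]^{-1}e_{U\cap S}\,e,
\]
and Lemma~\ref{lem:clifford} gives the second. The second identity shows that $e_U$ is injective on $e_{U\cap S}\,eY$. Its analogue for $V$, together with $ee_V=e_{V\cap S}\,ee_V$, shows that $ee_VY=e_{V\cap S}\,eY$. Thus $e_U$, which commutes with $L$, maps $e_{U\cap S}\,e_{V\cap S}\,eY$ isomorphically onto $e_Uee_VY=e'e_Ue_VY$.
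\end{proof}

\subsection{Heisenberg representations}\label{ss:heis}
Put $N=\pi^k\cZ/\pi^{k'}\cZ\cong J/J_+$. If $\ell$ is odd we identify $N$ with $\ol\cZ$, and for $a\in N$ we set $T_a=(1+\pi^k\tilde a)e$, where $\tilde a\in\cZ$ is any lift of $a$. If $\ell$ is even then $N=0$ and we set $T_0=e$. In both cases the $T_a$ form a basis of $\C Je$. Multiplying matrices gives
\begin{equation}\label{eq:T}
T_aT_b=\phi(\beta(a,b))\,T_{a+b},\qquad\text{where }\beta(a,b)=\tr(\xi ab).
\end{equation}
For $g\in C$ we have $gT_ag^{-1}=T_{g\cdot a}$, where $g\cdot a=\ol ga\ol g^{\,-1}$. The commutator of $T_a$ and $T_b$ is the scalar
\[
\langle a,b\rangle=\phi\bigl(\tr((\xi a-a\xi)b)\bigr).
\]
This pairing is $C$-invariant, and it is perfect by admissibility. So the semisimple algebra $\C Je$ has centre $\C e$, and we may identify it with $\End(I)$ for an irreducible $J$-module $I$ of dimension $|N|^{1/2}$. If $a\ne0$ then $T_a$ is conjugate to $cT_a$ for some scalar $c\ne1$, and so has trace zero on $I$.

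A \emph{linearisation} is a homomorphism $R:C\to\GL(I)$, trivial on $C\cap J$, such that
\begin{equation}\label{eq:R}
R_gT_aR_g^{-1}=T_{g\cdot a}\qquad(g\in C,\ a\in N).
\end{equation}
Suppose that one is given, and let $\Rep(C)_\xi$ be the category of representations of $C$ on which $C\cap J$ acts by $\phi_\xi$. For $X\in\Rep(C)_\xi$, let $g\in C$ act on $X\ot I$ by $g\ot R_g$ and let $j\in J$ act by $1\ot j$. These actions agree on $C\cap J$, and by \eqref{eq:R} they define an action of $S$. The resulting functor
\begin{equation}\label{eq:tensor}
\Rep(C)_\xi\longrightarrow\Rep(S)_\theta,\qquad X\longmapsto X\ot I
\end{equation}
is an equivalence. Indeed, every $\C Je$-module is a multiple of $I$, so an inverse is $\Hom_J(I,-)$, on which $g\in C$ acts by $\alpha\mapsto g\alpha R_g^{-1}$.

For an adapted pair, write $N=N_U\oplus N_L\oplus N_V$ for the decomposition into upper, diagonal and lower blocks. Let $p_U$ and $p_V$ be the operators by which $e_{U\cap J}$ and $e_{V\cap J}$ act on $I$, and put $I_0=p_UI$.

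\begin{lemma}\label{lem:heis}
The pairing $\langle\ ,\ \rangle$ is perfect on $N_U\times N_V$, and
\[
I=\bigoplus_{b\in N_V}T_bI_0,\qquad p_Up_VI=I_0 .
\]
The space $I_0$ has dimension $|N_L|^{1/2}$. The $T_a$ with $a\in N_U$ act trivially on it, and those with $a\in N_L$ act irreducibly.
\end{lemma}

\begin{proof}
As $\xi$ is block diagonal, $\beta$ vanishes on all pairs of summands other than $(N_L,N_L)$, $(N_U,N_V)$ and $(N_V,N_U)$. Hence $\langle\ ,\ \rangle$ is perfect on $N_U\times N_V$ and on $N_L\times N_L$. Also $a\mapsto T_a$ is a homomorphism on each of $N_U$ and $N_V$, with averages $p_U$ and $p_V$. The $T_b$ with $b\in N_V$ permute the eigenspaces of $N_U$ simply transitively, which gives the direct sum and the dimension. The $T_a$ with $a\in N_L$ commute with $p_U$ and span a matrix algebra of size $|N_L|^{1/2}$, so they act irreducibly on $I_0$. Finally $p_UT_bI_0=0$ for $0\ne b\in N_V$, so $p_Up_V$ acts on $I_0$ by $|N_V|^{-1}$.
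\end{proof}

\section{The ring of representations}\label{sec:ring}

We include proofs of the formal properties of $\GR=\GR^{\oo,\ell}$; compare \cite[\S3]{CMO}.

\subsection{Basic structure}
Give $\GR$ the inner product for which the irreducible representations are orthonormal.

\begin{proposition}\label{prop:basic}
The maps $\circ$ and $\Delta$ are adjoint. They make $\GR$ a commutative associative ring and a cocommutative coassociative coring, with unit and counit in degree zero.
\end{proposition}

\begin{proof}
Since $\C G$ is semisimple, evaluation identifies $\Hom_G(\C Ge_Ue_V,Y)$ with $e_Ue_VY$. So $\pind$ is left adjoint to $\pres$, and it remains to consider $\Delta$.

For an invariant inner product on $Y$ we have $\|e_Ue_Vy\|^2=(e_Ve_Ue_Vy,y)$. Thus $e_V$ embeds $e_Ue_VY$ in $e_Ve_UY$, and by symmetry these $L$-modules are isomorphic. Conjugating by the permutation matrix that exchanges the two blocks now gives cocommutativity. For a decomposition into three blocks, let $U'$ and $V'$ be the upper and lower block unitriangular groups. Both iterated restrictions of $Y$ equal $e_{U'}e_{V'}Y$, because the idempotents of the second restriction commute with those of the first. This gives coassociativity.
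\end{proof}

We shall repeatedly use the following consequence of adjointness. An isomorphism of groups between two rings with adjoint coproducts, if it matches their orthonormal bases, respects the products exactly when it respects the coproducts.

\subsection{Gradings and inflation}
Let $\ell\ge2$, and let $\GR_{[\xi]}$ be the span of the irreducible representations lying over $[\xi]$. Lemma~\ref{lem:res} in case (a) reads
\begin{equation}\label{eq:plain}
(\pres Y)_{\xi_1,\xi_2}\cong e_{U\cap C}\,e_{V\cap C}\,Y_\xi,\qquad \xi=\xi_1\oplus\xi_2,
\end{equation}
where $C$ is the stabiliser of $\xi$ in $G$. From this and adjointness we obtain
\begin{equation}\label{eq:grading}
\Delta\GR_{[\xi]}\subseteq\bigoplus_{[\xi_1\oplus\xi_2]=[\xi]}\GR_{[\xi_1]}\ot\GR_{[\xi_2]},\qquad
\GR_{[\xi_1]}\circ\GR_{[\xi_2]}\subseteq\GR_{[\xi_1\oplus\xi_2]} .
\end{equation}
So each $\GR(\ol f)$ is a subring and a subcoring, and so is the span of the representations lying over zero matrices. Inflation identifies $\GR^{\oo,\ell-1}$ with that span and visibly commutes with $\pres$. It is therefore an embedding of rings and corings $\GR^{\oo,\ell-1}\hookrightarrow\GR^{\oo,\ell}(t)$.

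\section{Primary decomposition}\label{sec:primary}

\begin{theorem}\label{thm:coprime}
If $\xi_1\in\Mat_{n_1}(\kk)$ and $\xi_2\in\Mat_{n_2}(\kk)$ have coprime characteristic polynomials, then $\pind_{n_1,n_2}:\Rep(L)_{[\xi_1],[\xi_2]}\to\Rep(G)_{[\xi_1\oplus\xi_2]}$ is an equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every similarity class is uniquely a block sum of primary classes belonging to distinct polynomials $\ol f$. Repeated use of Theorem~\ref{thm:coprime} shows that multiplication matches the two bases. It is a ring homomorphism since $\GR$ is commutative, and hence a coring homomorphism by adjointness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
Take the pair (b) of \S\ref{ss:linalg}. Here $C$ is the stabiliser of $\xi$ in $L$, and we have $U\cap S=U\cap J$, $V\cap S=V\cap J$ and $N_L=0$. By Lemma~\ref{lem:heis}, $I_0$ is a line $\C w$ and the vectors $T_bw$ with $b\in N_V$ form a basis of $I$. Set $R_gT_bw=T_{g\cdot b}w$. The vector $T_aT_bw$ equals $T_{a+b}w$ for $a\in N_V$ and $\langle a,b\rangle T_bw$ for $a\in N_U$. Hence \eqref{eq:R} holds, and $R$ is a linearisation that fixes $w$.

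For $Y\in\Rep(G)_{[\xi]}$ write $eY=X\ot I$ as in \eqref{eq:tensor}. Lemmas~\ref{lem:res} and~\ref{lem:heis} give natural isomorphisms of $C$-modules
\[
(\pres Y)_{\xi_1,\xi_2}\cong X\ot p_Up_VI=X\ot\C w\cong X .
\]
The functor $Y\mapsto X$ is an equivalence onto $\Rep(C)_\xi$, by Lemma~\ref{lem:clifford} and \eqref{eq:tensor}. Taking the $(\xi_1,\xi_2)$-eigenspace is an equivalence $\Rep(L)_{[\xi_1],[\xi_2]}\to\Rep(C)_\xi$, by the usual Clifford correspondence. So the component of $\pres$ from $\Rep(G)_{[\xi]}$ to $\Rep(L)_{[\xi_1],[\xi_2]}$ is an equivalence, and therefore so is its adjoint $\pind$.
\end{proof}

\section{Base change}\label{sec:base}

We now take the pair (c) of \S\ref{ss:linalg}. Thus $\xi\in\Xi_m$, the group $C$ is the stabiliser of $\xi$ in $H=\GL_m(\OO_\ell)$, and $N$, $\kappa$ and $\tau$ are as in \S\ref{ss:main}. Note that $\tau(g)^2=|N^g|$ and $\tau(1)=\dim I$.

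\subsection{A canonical linearisation}
The key step is the following.

\begin{proposition}\label{prop:weil}
There is a linearisation $R$ with $\tr R_g=\tau(g)$ for all $g\in C$.
\end{proposition}

Its proof needs a Gauss sum. By a \emph{bimodule} we mean a finite $E\ot_\kk E$-module $W$. It decomposes as
\[
W=\bigoplus_{\sigma\in\Gal(E/\kk)}W_\sigma,\qquad W_\sigma=\{w\in W\mid w\lambda=\sigma(\lambda)w\text{ for all }\lambda\in E\}.
\]
Call a $\kk$-bilinear form $B:W\times W\to\kk$ \emph{balanced} if $B(\lambda w\mu,w')=B(w,\mu w'\lambda)$ for all $\lambda,\mu\in E$.

\begin{lemma}\label{lem:gauss}
If $B$ is balanced and $W_{\mathrm{id}}=0$, then $\sum_{w\in W}\phi(B(w,w))$ is an integral power of $\kappa$.
\end{lemma}

\begin{proof}
The symmetric form $P(w,w')=B(w,w')+B(w',w)$ is balanced, and the sum factorises over any $P$-orthogonal decomposition of $W$. For $w\in W_\sigma$ and $w'\in W_{\sigma'}$ we have
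\[
B(w,\lambda w')=B(w\lambda,w')=B(\sigma(\lambda)w,w')=B(w,w'\sigma(\lambda))=B(w,\sigma'\sigma(\lambda)w').
\]
So $B(W_\sigma,W_{\sigma'})=0$ unless $\sigma'=\sigma^{-1}$, and there are two cases to consider.

Suppose that $W=W_\sigma\oplus W_{\sigma^{-1}}$ with $\sigma^2\ne\mathrm{id}$. The sum is then $\sum\phi(P(w,w'))$, taken over $w\in W_\sigma$ and $w'\in W_{\sigma^{-1}}$. It equals $|W_\sigma|$ times the order of the $E$-subspace $\{w'\in W_{\sigma^{-1}}\mid P(W_\sigma,w')=0\}$. This is a power of $|E|=\kappa^2$.

Suppose that $W=W_\sigma$, where $\sigma$ has order two and fixed field $E_0$. Then $P(\lambda w,w')=P(w,\sigma(\lambda)w')$, so $P$ is the composite of a Hermitian form with $\Tr_{E/\kk}$. Hermitian forms have orthogonal bases in every characteristic, so we may assume that $W=Ew$. Now $B(\lambda w,\lambda w)=B(w,\lambda\sigma(\lambda)w)$, and the sum is $\sum_{\lambda\in E}\chi(\lambda\sigma(\lambda))$ for an additive character $\chi$ of $E_0$. If $\chi$ is trivial this is $\kappa^2$. Otherwise it is $1-(|E_0|+1)=\kappa$, since the norm takes each value in $E_0^\times$ exactly $|E_0|+1$ times.
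\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weil}]
Give $I$ a $J$-invariant inner product. For $g\in C$, the map $T_a\mapsto T_{g\cdot a}$ is a $*$-automorphism of $\End(I)$. So \eqref{eq:R} has a unitary solution $R_g$, unique up to a scalar of modulus one. By Schur's lemma, $\sum_aT_aAT_a^{-1}$ is the scalar $\tau(1)\tr A$ for every $A\in\End(I)$. Taking $A=R_g^{-1}$ and multiplying on the left by $R_g$ gives
\begin{equation}\label{eq:average}
\sum_{a\in N}T_{g\cdot a}T_a^{-1}=\tau(1)\tr(R_g^{-1})\,R_g .
\end{equation}
The left side has trace $\tau(1)|N^g|$, so $|\tr R_g|^2=|N^g|$. There is therefore a unique unitary solution with $\tr R_g=\tau(g)$, and we take that one. In particular $R_g=1$ if $g$ acts trivially on $N$, as the elements of $C\cap J$ do.

Let $g,h\in C$. Then $R_gR_h=\gamma R_{gh}$ with $|\gamma|=1$, and we must show that $\gamma=1$. For $a,b\in N$ put $a'=g\cdot a-a$ and $b'=h\cdot b-b$. By \eqref{eq:T},
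\[
T_{g\cdot a}T_a^{-1}\,T_{h\cdot b}T_b^{-1}=\phi\bigl(\beta(a',b')-\beta(a',a)-\beta(b',b)\bigr)\,T_{a'+b'} .
\]
This has trace zero unless $(a,b)$ lies in $W=\{(a,b)\in N^2\mid a'+b'=0\}$. Multiplying the equations \eqref{eq:average} for $g$ and $h$, and taking traces, we find that
\begin{equation}\label{eq:gamma}
\gamma\,\tau(1)\tau(g)\tau(h)\tau(gh)=\sum_{(a,b)\in W}\phi\bigl(\beta(a',b')-\beta(a',a)-\beta(b',b)\bigr).
\end{equation}

The space $N$ is a bimodule, and $N_{\mathrm{id}}=0$ because the centraliser of $E$ is $\ol\cA$. Since $E$ commutes with $\xi$ and with $\ol C$, the form $\beta$ is balanced and $C$ acts by bimodule automorphisms. Thus $W$ is a bimodule with $W_{\mathrm{id}}=0$, and $a,b,a',b'$ are the values of bimodule maps $W\to N$. By Lemma~\ref{lem:gauss} the right side of \eqref{eq:gamma} is a power of $\kappa$. So is the product of the four values of $\tau$, as their signs $(-1)^{\dim_EN}$ cancel. Hence $\gamma$ is an integral power of $\kappa$. Since $|\gamma|=1<|\kappa|$, we get $\gamma=1$.
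\end{proof}

From now on $R$ denotes this linearisation.

\subsection{The base change map}\label{ss:map}
The $H$-orbits in $\Xi_m$ correspond bijectively to the similarity classes in $\Mat_{md}(\kk)$ with characteristic polynomial $\ol f^{\,m}$. Indeed, $\Xi_m$ is the set of matrices with semisimple part $\ol x$, so it meets each such class. An element conjugating one matrix of $\Xi_m$ to another commutes with $\ol x$, and so lies in $\GL_m(E)$.

Fix $\xi\in\Xi_m$. By our convention on additive characters, the restriction of $\phi_\xi$ to $1+\pi^{\ell-1}\cA$ is the character attached to $\xi$ over $\OO$. Lemma~\ref{lem:clifford}, the equivalence \eqref{eq:tensor} and the Clifford correspondence for $H$ give equivalences
\[
\Rep(G)_{[\xi]}\simeq\Rep(S)_\theta\simeq\Rep(C)_\xi\simeq\Rep(H)_{[\xi]} .
\]
Call the composite $F$. Explicitly, if $eY=X\ot I$ then $FY=\Ind_C^HX$.

By the description of the orbits, $Y^\flat=\bigoplus_{h\in H/C}heY=\Ind_C^H(X\ot I)$. The character of $C$ on $I$ is the restriction of the class function $\tau$ on $H$. Hence the character of $Y^\flat$ is $\tau$ times that of $FY$, which is \eqref{eq:formula}. In particular the isomorphism class of $FY$ does not depend on the representative $\xi$.

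Letting $m$ and $[\xi]$ vary, we obtain an isomorphism of groups $F:\GR^{\oo,\ell}(\ol f)\to\GR^{\OO,\ell}(t-\ol x)$ that matches irreducible representations. For every representation $Y$ of $G$ in $\GR^{\oo,\ell}(\ol f)$ and every $\xi\in\Xi_m$, it satisfies
\begin{equation}\label{eq:local}
eY\cong(FY)_\xi\ot I\qquad\text{as $S$-modules.}
\end{equation}

\subsection{Compatibility with the coproduct}
Let $m=m_1+m_2$ and $\xi=\xi_1\oplus\xi_2$ with $\xi_i\in\Xi_{m_i}$. Our pair is then adapted to $n=m_1d+m_2d$. Let $\tau_i$ be the function \eqref{eq:tau} on $\GL_{m_i}(\OO_\ell)$.

\begin{lemma}\label{lem:parabolic}\leavevmode
\begin{enumerate}
\item We have $R_up_U=p_U$ for $u\in U\cap C$, and $R_vp_V=p_V$ for $v\in V\cap C$.
\item For $h=\diag(h_1,h_2)\in L\cap C$ we have $\tr(R_h\mid I_0)=\tau_1(h_1)\tau_2(h_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=1$ then $N=0$ and there is nothing to prove, so let $d\ge2$. The groups $U\cap C$ and $L\cap C$ preserve $N_U$, and hence preserve $I_0$.

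(1) For $a\in N_L$ we have $u\cdot a-a\in N_U$, so $T_{u\cdot a}=T_aT_{u\cdot a-a}$ agrees with $T_a$ on $I_0$. By Lemma~\ref{lem:heis} and Schur's lemma, $R_u$ acts on $I_0$ by a scalar. Now $U\cap C$ consists of the matrices
\[
u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad y\in\Mat_{m_1\times m_2}(\OO_\ell),\quad \xi_1\ol y=\ol y\xi_2 .
\]
Since $\ol x\notin\kk$, both $x$ and $x-1$ are units. The element $\diag(x,1)$ lies in $L\cap C$, and its commutator with $u((x-1)^{-1}y)$ is $u(y)$. The scalar is therefore $1$. The argument for $V$ is symmetric.

(2) The operator $R_h$ maps $T_bI_0$ to $T_{h\cdot b}I_0$, and it commutes with $T_b$ when $h\cdot b=b$. So Lemma~\ref{lem:heis} gives
\[
\tau(h)=|N_V^h|\,\tr(R_h\mid I_0).
\]
On the other hand $N_U$ and $N_V$ are in $h$-invariant duality, so they have equal dimensions, as do $N_U^h$ and $N_V^h$. The summand $N_L$ is the direct sum of the spaces $N$ for $m_1$ and $m_2$. Since $\kappa^2=|E|$, the definition \eqref{eq:tau} gives $\tau(h)=|N_V^h|\,\tau_1(h_1)\tau_2(h_2)$.
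\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \S\ref{ss:map} and adjointness, it remains to show that $F$ respects $\Delta$. Let $Y$ be a representation of $\GL_{md}(\oo_\ell)$ in $\GR^{\oo,\ell}(\ol f)$. By \eqref{eq:grading}, $\pres_{n_1,n_2}Y=0$ unless $d$ divides $n_1$. So we must prove that
\begin{equation}\label{eq:goal}
(F\ot F)\pres_{m_1d,m_2d}Y=\pres_{m_1,m_2}FY .
\end{equation}
By the Clifford correspondence it suffices to compare the $(\xi_1,\xi_2)$-eigenspaces of the two sides as $(L\cap C)$-modules, for all $\xi_i\in\Xi_{m_i}$. Call these eigenspaces $X'$ on the left and $X''$ on the right, and let $h=\diag(h_1,h_2)\in L\cap C$.

The idempotent $e'$ is the product of the idempotents $e$ attached to $\xi_1$ and $\xi_2$. Applying \eqref{eq:local} to both factors of each irreducible constituent of $\pres Y$, we get
\[
\tr(h\mid e'\pres Y)=\tau_1(h_1)\tau_2(h_2)\tr(h\mid X').
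\]

Next put $X=(FY)_\xi$, so that $eY\cong X\ot I$. Since $S=C+\pi^k\cZ$, we have $U\cap S=(U\cap C)(U\cap J)$. By Lemma~\ref{lem:parabolic}(1), $e_{U\cap S}$ therefore acts on $X\ot I$ as $e_{U\cap C}\ot p_U$, and likewise for $V$. Lemmas~\ref{lem:res} and~\ref{lem:heis}, and \eqref{eq:plain} for the group $H$, now give
\[
e'\pres Y\cong e_{U\cap C}\,e_{V\cap C}X\ot p_Up_VI\cong X''\ot I_0 .
\]
By Lemma~\ref{lem:parabolic}(2),
\[
\tr(h\mid e'\pres Y)=\tau_1(h_1)\tau_2(h_2)\tr(h\mid X'').
\]
The functions $\tau_i$ never vanish, so $X'$ and $X''$ have the same character. This proves \eqref{eq:goal}.
\end{proof}

\section{PSH-subalgebras and proofs of Theorems \ref{thm:C} and \ref{thm:D}}\label{sec:PSH}

We use two classical facts.
\begin{itemize}
\item[(i)] Let $\GT$ be a PSH-algebra. For each irreducible primitive element $\rho$, the span $\GT(\rho)$ of the irreducible constituents of the powers of $\rho$ is a PSH-subalgebra. Up to rescaling the grading, it is isomorphic to the PSH-algebra of the symmetric groups. Multiplication is an isomorphism of PSH-algebras $\bigotimes_\rho\GT(\rho)\to\GT$. See \cite[\S\S2--3 and \S6]{Zel}.
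\item[(ii)] $\GR^{\oo,1}$ is a PSH-algebra. Over a finite field one has $\C Ge_Ue_V=\C Ge_V$ by \cite[Theorem 2.4]{HL}, so $\pind$ is Harish-Chandra induction, and the assertion is then \cite[\S9]{Zel}.
\end{itemize}
We apply (i) to a version of the algebra of `strongly semisimple' representations outlined in \cite[\S1.2]{CMO}.

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:D}]
Define $\GT^{\oo,\ell}\subseteq\GR^{\oo,\ell}$ by induction on $\ell$, for all $\oo$ at once. Put $\GT^{\oo,1}=\GR^{\oo,1}$. For $\ell\ge2$, let $\GT^{\oo,\ell}$ correspond under Corollary~\ref{cor:nilp} to
\[
\bigotimes_{\ol f}\GT^{\OO_f,\ell-1}\subseteq\bigotimes_{\ol f}\GR^{\OO_f,\ell}(t),
\]
where each factor is embedded by inflation. Then $\GT^{\oo,\ell}$ is a subring and a subcoring spanned by irreducible representations. It is a PSH-algebra, by (ii) and because the Hopf axiom passes to tensor products. For $\ol f=t$ we take $f=t$ and the trivial twist. The isomorphism on that factor is then the identity, so $\GT^{\oo,\ell-1}\subseteq\GT^{\oo,\ell}$.

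We claim that $\GT^{\oo,\ell}$ contains every strongly cuspidal $\rho$ that factors through some $\GL_n(\oo_\ell)$. By induction we may assume that $\ell\ge2$ and that $\ell$ is minimal for $\rho$. Then $\rho\in\GR^{\oo,\ell}(\ol f)$ for some $\ol f$ of degree $n$, so its image in $\GR^{\OO_f,\ell}(t)$ is a character of $\GL_1(\OO_f/\pi^{\ell-1}\OO_f)$. Every character of $\GL_1$ is strongly cuspidal, so this image lies in $\GT^{\OO_f,\ell-1}$ by induction. The claim follows.

Every strongly cuspidal $\rho$ is primitive. For cuspidal representations of $\GL_n(\kk)$ this holds because $e_U\rho=0$ whenever $n_1,n_2>0$. For the others it follows from \eqref{eq:grading}, since a matrix with irreducible characteristic polynomial is not similar to a proper block sum. Hence $\GS(\rho)=\GT^{\oo,\ell}(\rho)$ is one of the factors in (i), which proves Theorem~\ref{thm:C}. Any finite set of strongly cuspidal representations lies in a single $\GT^{\oo,\ell}$. So (i) also identifies $\GS^\oo$, with its basis, product and coproduct, with the PSH-algebra $\bigotimes_\rho\GS(\rho)$. This proves Theorem~\ref{thm:D}.
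\end{proof}

\end{document}
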